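# A second-order Poincaré inequality in the convex distance, and sharp rates for heavy-tailed moving averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azmoodeh, Ljungdahl and Thäle bounded the smooth distance $d_3$ between a vector of Poisson functionals and a Gaussian vector. We show that the same error terms bound the distance over all convex sets, with no additional terms and no logarithmic loss in the rate. Moments of order $2+\varepsilon$ suffice. The constant is $O(d^{1/4})$ in dimension $d$, and it is dimension-free for Euclidean balls. For heavy-tailed moving averages we obtain convex-distance rates that improve the known Kolmogorov rates already for $d=1$, and we prove matching lower bounds.

## 1. Introduction and results

Let $\eta$ be a Poisson process on a measurable space $S$ with $\sigma$-finite intensity $\mu$. Write $D_xF=F(\eta+\delta_x)-F(\eta)$ and $D^2_{x,y}=D_yD_x$. We write $F\in\operatorname{dom}D$ if $F\in L^2(\mathbb P)$ and $DF\in L^2(\mathbb P\otimes\mu)$.

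The symbol $|\cdot|$ denotes the Euclidean, Hilbert-space or Hilbert–Schmidt norm, and $\|Y\|_p=(\mathbb E|Y|^p)^{1/p}$. The vectors $Z,N$ are standard Gaussian in $\mathbb R^d$, with law $\gamma$, independent of each other and of everything else. The convex distance is
$$d_c(F,Y)=\sup_{A\text{ convex}}|\mathbb P(F\in A)-\mathbb P(Y\in A)|.$$
We write $d_{\rm ball}$ for the same supremum over Euclidean balls, and $d_K$, $d_W$ for the Kolmogorov and Wasserstein distances. The distance $d_3$ uses test functions whose second and third partial derivatives are bounded by one.

### 1.1 Previous results

Second-order Poincaré inequalities on the Poisson space originate with Last, Peccati and Schulte [LPS].

**Smooth distances.** Azmoodeh, Ljungdahl and Thäle [ALT, Theorem 2.1], extending Basse-O'Connor, Podolskij and Thäle [BPT], proved
$$d_3\big(F,\mathcal N(0,\operatorname{Cov}F)\big)\le \mathcal R(F):=\sum_{i,k}\big(\gamma_1(F_i,F_k)+\gamma_2(F_i,F_k)\big)+\gamma_3 .$$
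Here $\gamma_1,\gamma_2$ involve fourth moments of $DF$ and $D^2F$, and $\gamma_3$ is a truncated third moment of $DF$. Trauthwein [T2] obtained smooth-distance bounds using only moments of order $2+\varepsilon$.

**Convex distance.** The best general second-order Poincaré inequality that I know is due to Schulte and Yukich [SY, Theorem 1.2]. It needs three terms beyond those for $d_3$, involves sixth moments, and has prefactor $d^5$. In [T2, §1], a convex-distance bound under minimal moment assumptions is described as "out of reach for now".

**Dimension one.** The Kolmogorov bounds in [LPS], [BPT] and [T1] also need terms beyond those for $d_W$. So does the 2026 bound of Trauthwein and Yukich [TY, Theorem 2.1]. For unit variance it reads $d_K\le\hat\gamma_1+\frac12\hat\gamma_2+\hat\gamma_4+\hat\gamma_5+\hat\gamma_6$, while their bound for $d_W$ uses $\hat\gamma_1,\hat\gamma_2,\hat\gamma_3$.

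**Moving averages.** Let $\beta$ be the tail index, $\alpha$ the decay exponent of the kernel, and $\theta=\alpha\beta>2$. Put
$$\rho_\theta(n)=\begin{cases}n^{1-\theta/2},&2<\theta<3,\\ n^{-1/2}\log n,&\theta=3,\\ n^{-1/2},&\theta>3.\end{cases}$$
This rate is known for $d_3$ [ALT, Theorem 2.3] and, when $d=1$, for $d_W$ [BPT]. The Kolmogorov rate in [BPT] is only $n^{(2-\theta)/4}$ for $2<\theta<4$, $n^{-1/2}\log n$ for $\theta=4$, and $n^{-1/2}$ for $\theta>4$. I know of no matching lower bounds.

### 1.2 The main theorem

Let $\xi$ be an independent uniform variable on $[0,1]$. Form $\eta'$ by keeping each point of $\eta$ with probability $\xi$ and adding an independent Poisson process of intensity $(1-\xi)\mu$. The pair $(\eta,\eta')$ is exchangeable. A prime on a functional means evaluation at $\eta'$. Define
$$v_x=D_xF,\qquad u_x=\mathbb E[D_xF'\mid\eta],\qquad \Lambda=\mathbb E\int(|v_x|\wedge|v_x|^2)\,|u_x|\,\mu(dx),$$
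$$\tau_p=\bigg(\int\mathbb E\Big(\int|D^2_{x,y}F|\,\big(|D_xF'|+|D^2_{x,y}F'|\big)\,\mu(dx)\Big)^p\mu(dy)\bigg)^{1/p}.$$

**Theorem 1.** There is an absolute constant $C$ such that, for all $d\ge1$, all $p\in(1,2]$ and every centred $\mathbb R^d$-valued $F\in\operatorname{dom}D$,
$$d_c(F,Z)\le C\Big(\frac1{p-1}+\log d\Big)\big(\tau_p+|\operatorname{Cov}F-I|\big)+Cd^{1/4}\Lambda,$$
$$d_{\rm ball}(F,Z)\le \frac C{p-1}\big(\tau_p+|\operatorname{Cov}F-I|\big)+C\Lambda .$$

For any positive definite $\Sigma$, the first bound applies through the identity $d_c(F,\Sigma^{1/2}Z)=d_c(\Sigma^{-1/2}F,Z)$.

The error terms satisfy
$$\tau_p^p\le\int\Big(\int\|D^2_{x,y}F\|_{2p}\big(\|D_xF\|_{2p}+\|D^2_{x,y}F\|_{2p}\big)\mu(dx)\Big)^p\mu(dy),\tag{1}$$
$$\Lambda\le\int\mathbb E\big[|D_xF|^2\wedge|D_xF|^3\big]\mu(dx),\qquad \Lambda^2\le\mathbb E|F|^2\int\mathbb E|D_xF|^4\mu(dx).\tag{2}$$
Indeed, (1) follows from the Minkowski and Cauchy–Schwarz inequalities. The first bound in (2) follows from Jensen's inequality, exchangeability, and $\psi(s)t+\psi(t)s\le\psi(s)s+\psi(t)t$ for the increasing function $\psi(t)=t\wedge t^2$. The second follows from Cauchy–Schwarz and (12) below.

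Theorem 1 improves the earlier results as follows.

* **The bound of [ALT] holds for convex sets.** We have $\tau_2+\Lambda\le\mathcal R(F)$. For $\tau_2$, bound Euclidean norms by $\ell^1$ norms, use the triangle inequality, expand the squares and apply Cauchy–Schwarz. For $\Lambda$, use (2) and Hölder's inequality. Hence, if $\operatorname{Cov}F=I$,
$$d_c(F,Z)\le Cd^{1/4}\,\mathcal R(F).$$
* **Minimal moments suffice.** By (1) and (2), for $p>1$ and nonsingular target covariance, the terms in the $d_3$ bound of [T2] also bound $d_c$, up to a constant. This answers the question left open there. Likewise, the three extra terms in [SY] can be deleted.
* **The result is new for $d=1$.** In the notation of [TY], for unmarked processes and unit variance, it gives $d_K\le C(\hat\gamma_1+\hat\gamma_2+\min\{\hat\gamma_3,\hat\gamma_4\})$. The price is that $C$ is not computed.

The factor $d^{1/4}$ is the one in Bentkus's theorem for independent sums [Be]. A recent preprint [Li] removes it for independent sums, and I do not claim that it is optimal here.

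### 1.3 Heavy-tailed moving averages

Let $L$ be a two-sided Lévy process without Gaussian part. Assume that its Lévy measure $\nu$ has a density at most $\lambda|x|^{-1-\beta}$, where $0<\beta<2$. Let $g:\mathbb R\to\mathbb R^m$ be such that $X_t=\int g(t-s)\,dL_s$ exists, and suppose that for some $K\ge1$,
$$\int|g(t)|^\beta dt\le K,\qquad |g(t)|\le K|t|^{-\alpha}\ \text{ for }|t|\ge K,\qquad\theta=\alpha\beta>2.\tag{3}$$
The assumptions of [ALT, Theorem 2.3] imply (3) with $\alpha=\min_i\alpha_i$.

For $f\in C_b^2(\mathbb R^m,\mathbb R^d)$, let $\|f\|_{C^2}$ be the largest of the suprema of $|f|$, $\|\nabla f\|_{\rm op}$ and $\|\nabla^2f\|_{\rm op}$. Put
$$V_n=\frac1{\sqrt n}\sum_{t=1}^n\big(f(X_t)-\mathbb Ef(X_0)\big),\qquad\Sigma=\sum_{k\in\mathbb Z}\operatorname{Cov}(f(X_k),f(X_0)).$$

**Theorem 2.** The series $\Sigma$ converges absolutely. If $\Sigma$ is nonsingular and $B=\|\Sigma^{-1/2}f\|_{C^2}$, then for $n\ge2$,
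$$d_c(V_n,\Sigma^{1/2}Z)\le C_{\alpha,\beta,K,\lambda}\;d^{1/4}(B^2+B^3)\,\rho_\theta(n).$$

For $d=1$ this improves the Kolmogorov rate of [BPT] for every $\theta\in(2,4]$. For $\theta<3$, a range that contains the linear fractional stable noises treated there, it doubles the exponent.

**Theorem 3 (sharpness).** Fix $\beta\in(0,2)$ and $\alpha>2/\beta$. Let $L^*$ be a $\beta$-stable Lévy process with Lévy density $x^{-1-\beta}\mathbf 1_{x>0}$. Take
$$L_t=L^*_{\lambda t},\qquad g(t)=(1+t)^{-\alpha}\mathbf 1_{t\ge0},$$
and any strictly increasing $f\in C_b^2(\mathbb R,\mathbb R)$. There is $\lambda_0>0$, with $\lambda_0=1$ if $\theta\le3$, such that for $0<\lambda\le\lambda_0$ we have $\Sigma>0$ and
$$\liminf_{n\to\infty}\frac{\mathsf d(V_n,\Sigma^{1/2}Z)}{\rho_\theta(n)}>0\qquad\text{for }\mathsf d\in\{d_K,d_W,d_3\}.$$

Thus the rate in Theorem 2 is optimal over this class of models in all three regimes, including the logarithm. So are the smooth-distance rates of [ALT] and [BPT].

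### 1.4 Method and credit

The smoothing and self-bounding scheme follows Götze [G], Bentkus [Be] and Raič [R]. Estimating second derivatives in mean rather than uniformly is an idea of [SY]; see also [FK]. The dimension-free use of Gaussian shifts is related to Bonis [Bon].

The new step is to decouple $F$ from its jumps separately at each scale. We use a scale-invariant class of Hilbert-valued statistics of $(v_x,u_x)$, all of which fluctuate by at most $4\tau_p$. This is why no new error terms appear.

## 2. An abstract normal approximation theorem

In this section $C$ denotes absolute constants, and no Poisson structure is used.

Let $H$ be a separable real Hilbert space. Call $\Psi:\mathbb R^d\times\mathbb R^d\to H$ *admissible* if $\Psi(v,0)=0$ and
$$|\Psi(v,u)-\Psi(\tilde v,u)|\le|v-\tilde v||u|,\qquad|\Psi(v,u)-\Psi(v,\tilde u)|\le|v||u-\tilde u|.$$
In particular $|\Psi(v,u)|\le|v||u|$.

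Let $\mathcal A$ be either the class of closed convex sets or the class of closed balls, including $\emptyset$ in both cases. By inner regularity, closed sets suffice in the definition of $d_c$. Write
$$A^r=\{x:\operatorname{dist}(x,A)\le r\},\qquad A^{-r}=\{x:\bar B(x,r)\subset A\}.$$
Both classes are stable under these operations, translations and dilations. Fix $\Gamma\ge1$ such that
$$\gamma(A^r\setminus A)\le\Gamma r,\qquad\gamma(A\setminus A^{-r})\le\Gamma r\qquad(A\in\mathcal A,\ r>0).\tag{4}$$
For convex sets one can take $\Gamma=4d^{1/4}$ [Ba, Be]. For balls one can take an absolute constant. Indeed, the law of $|Z-c|$ is a Poisson mixture of chi distributions, whose densities are uniformly bounded by Stirling's formula.

**Theorem 4.** Let $F$ be an integrable random vector in $\mathbb R^d$. Let $(v_x,u_x)_{x\in S}$ be jointly measurable random vectors with $\mathbb E\int|v||u|\,d\mu<\infty$. Let $p\in(1,2]$ and $q=p/(p-1)$. Assume:

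* **(H1)** $\mathbb E\langle F,\phi(F)\rangle=\mathbb E\int\langle\phi(F+v)-\phi(F),u\rangle\,d\mu$ for every bounded Lipschitz $\phi:\mathbb R^d\to\mathbb R^d$.
* **(H2)** For every admissible $\Psi$, the variable $T_\Psi=\int\Psi(v,u)\,d\mu$ satisfies $\|T_\Psi-\mathbb ET_\Psi\|_p\le\tau$.

Put $M=\mathbb E\int vu^{\top}d\mu$ and $\Lambda=\mathbb E\int(|v|\wedge|v|^2)|u|\,d\mu$. Then
$$\delta:=\sup_{A\in\mathcal A}|\mathbb P(F\in A)-\gamma(A)|\le C\mathcal B,\qquad\text{where }\mathcal B=(q+\log\Gamma)(\tau+|M-I|)+\Gamma\Lambda.$$

### 2.1 Smoothing

Assume $\delta>0$ and set
$$\varepsilon=\frac{\delta}{2\Gamma}\le\frac12 .$$
For nonempty $A\in\mathcal A$ define
$$h(x)=h_A(x)=\big(1-\operatorname{dist}(x,A)^2/\varepsilon^2\big)_+^2 .$$
It suffices to prove
$$|\mathbb Eh_A(F)-\mathbb Eh_A(Z)|\le C\mathcal B\quad\text{for every nonempty }A\in\mathcal A.\tag{5}$$
Indeed, $\mathbf 1_A\le h_A\le\mathbf 1_{A^\varepsilon}$ and $\mathbf 1_{A^{-\varepsilon}}\le h_{A^{-\varepsilon}}\le\mathbf 1_A$, where $h_\emptyset=0$. So (4) and (5) give $\delta\le C\mathcal B+\Gamma\varepsilon=C\mathcal B+\delta/2$.

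Fix $A$. The function $h$ is log-concave. If $\pi_A$ is the metric projection, then $e(x)=x-\pi_A(x)$ is 1-Lipschitz and $\nabla h=-4\varepsilon^{-2}(1-|e|^2/\varepsilon^2)_+\,e$. Hence $\nabla h$ is Lipschitz, and
$$|\nabla h|\le4\varepsilon^{-1}\mathbf 1_{A^\varepsilon\setminus A},\qquad\|\nabla^2h\|_{\rm op}\le8\varepsilon^{-2}\mathbf 1_{A^\varepsilon\setminus A}\quad\text{a.e.}\tag{6}$$

For $r>0$ write $a=a(r)=(1+r^2)^{-1/2}$ and
$$h_r(x)=\mathbb Eh(a(x+rN)),\qquad\sigma_r(x)^2=\operatorname{Var}h(a(x+rN)),\qquad\bar h_r(y)=\mathbb Eh_r(F+y).$$
By Prékopa's theorem $h_r$ is log-concave. If $A$ is a ball, then $h_r$ is also radial about a point and vanishes at infinity. In both cases the sets $\{h\ge s\}$ and $\{h_r\ge s\}$, for $0<s<1$, belong to $\mathcal A$.

If $r\le\varepsilon$, then $a\ge1/2$. So (4) gives, for every $w\in\mathbb R^d$,
$$\mathbb P(aF+w\in A^{2\varepsilon}\setminus A^{-\varepsilon})\le2\delta+6\Gamma\varepsilon=5\delta.\tag{7}$$

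Let $\mathcal U=\Phi'\circ\Phi^{-1}$ be the Gaussian isoperimetric function, where $\Phi$ is the standard normal distribution function. It is strictly concave, symmetric about $1/2$, at most $1$, and vanishes at $0$ and $1$. In particular $s(1-s)\le C\,\mathcal U(s)$.

Bobkov's inequality [Bob] states that for Lipschitz $k:\mathbb R^d\to[0,1]$,
$$\mathcal U(\mathbb Ek(N))\le\mathbb E\sqrt{\mathcal U(k(N))^2+|\nabla k(N)|^2}.$$
We also use the bound (cf. [BL])
$$r|\nabla h_r(x)|=\big|\mathbb E[h(a(x+rN))N]\big|\le\mathcal U(h_r(x)).\tag{8}$$
It holds because, among $[0,1]$-valued functions $k$ with given Gaussian mean, $\mathbb E[k(N)\langle N,w\rangle]$ is maximised by the indicator of a half-space.

### 2.2 Estimates for the smoothed function

**Lemma 5.** If $R\ge\varepsilon$ and $0<r\le R$, then $\mathbb E\sup_{|y|\le R}\mathcal U(h_r(F+y))\le C\Gamma R$.

*Proof.* Apply Bobkov's inequality to $k=h(a(x+r\,\cdot))$ and integrate over $x$ against $\gamma$. Since $a(Z+rN)$ has law $\gamma$, (4) and (6) give
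$$\mathbb E\,\mathcal U(h_r(Z))\le\mathbb E\big[\mathcal U(h(Z))+r|\nabla h(Z)|\big]\le(1+4r/\varepsilon)\Gamma\varepsilon\le5\Gamma R.$$
For $0<t<\mathcal U(1/2)$, choose $s<1/2$ with $\mathcal U(s)=t$. Put $A_1=\{h_r\ge s\}$ and $A_2=\{h_r\ge1-s\}$. Then
$$\{\mathcal U(h_r)>t\}\subset A_1\setminus A_2\subset\{\mathcal U(h_r)\ge t\}.$$
If the supremum in the lemma exceeds $t$, then $F\in A_1^R\setminus A_2^{-R}$. This event has probability at most
$$2\delta+2\Gamma R+\mathbb P\big(\mathcal U(h_r(Z))\ge t\big).$$
Integrate over $t$ and use $\delta\le2\Gamma R$. ∎

**Lemma 6.**

(a) $\displaystyle\int_0^\infty\|\sigma_r(F)\|_q\,\frac{a^2\,dr}r\le C(q+\log\Gamma)$.

(b) For $R>0$ let $\displaystyle G_R=\frac1R\int_0^R\sup_{|y|\le R}|\nabla h_r(F+y)|\,r\,dr$. Then $G_R\le1$ and $\mathbb EG_R\le C\Gamma R$.

(c) Let $b_r=\delta/(r\vee\varepsilon)^2$. Uniformly on $\mathbb R^d$,
$$\|\nabla^2\bar h_r\|_{\rm op}\le C(b_r+a^2),\qquad\|\nabla^3\bar h_r\|_{\rm op}\le C(b_r/r+a^3).$$

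*Proof.* (a) For $r\le\varepsilon$, the Gaussian Poincaré inequality gives $\sigma_r\le4r/\varepsilon$. For $\varepsilon<r\le1/\Gamma$, use
$$\sigma_r^q\le\sigma_r^2\le h_r(1-h_r)\le C\,\mathcal U(h_r).$$
Lemma 5 with $R=r$ then gives $\|\sigma_r(F)\|_q\le C(\Gamma r)^{1/q}$. For $r>1/\Gamma$, use $\sigma_r\le1$. The three ranges contribute at most $4$, $Cq$ and $1+\log\Gamma$.

(b) By (8), $G_R\le1$. For $R\ge\varepsilon$, the bound on the mean follows from (8) and Lemma 5. If $r\le R<\varepsilon$, then (6) gives
$$\sup_{|y|\le R}|\nabla h_r(x+y)|\le4\varepsilon^{-1}\,\mathbb P\big(a(x+rN)\in A^{2\varepsilon}\setminus A^{-\varepsilon}\big).$$
By (7), the expectation of this at $x=F$ is at most $20\delta/\varepsilon=40\Gamma$. Now integrate over $r$.

(c) Let $r\le\varepsilon$ and let $e_1,e_2,e_3$ be unit vectors. Then
$$\nabla^2\bar h_r(y)[e_1,e_2]=a^2\,\mathbb E\,\nabla^2h(a(F+y+rN))[e_1,e_2].$$
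A further derivative in direction $e_3$ inserts the factor $\langle N,e_3\rangle/r$. Condition on $N$ and use (6) and (7). This gives the bounds $Cb_r$ and $Cb_r/r$.

For $r>\varepsilon$, put $k(y)=\mathbb Eh(a(F+y))-\mathbb Eh(a(Z+y))$. Integrating over the level sets of $h$ gives $|k|\le\delta$. Moreover,
$$\bar h_r(y)=\mathbb Ek(y+rN)+\mathbb Eh(Z+ay).$$
Differentiate the Gaussian densities. For $j=2,3$, the $j$th derivatives of the two terms have operator norms at most $C\delta r^{-j}$ and $Ca^j$. ∎

### 2.3 Proof of (5)

Gaussian integration by parts gives $\partial_rh_r(x)=ra^2\big(\Delta h_r(x)-\langle x,\nabla h_r(x)\rangle\big)$. Since $h_0=h$ and $h_\infty=\mathbb Eh(Z)$,
$$\mathbb Eh(F)-\mathbb Eh(Z)=\int_0^\infty\mathbb E\big[\langle F,\nabla h_r(F)\rangle-\Delta h_r(F)\big]\,ra^2\,dr.\tag{9}$$
Put $\chi(w)=1\wedge(2-|w|)_+$ and
$$Q_r(x;v,u)=\langle\nabla h_r(x+v)-\nabla h_r(x),u\rangle,\qquad\bar Q_r(v,u)=\langle\nabla\bar h_r(v)-\nabla\bar h_r(0),u\rangle.$$
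For deterministic $v,u$ we have $\bar Q_r(v,u)=\mathbb EQ_r(F;v,u)$. By (H1), the expectation inside the integral in (9) equals $E_1+E_2+E_3+E_4$, where
$$\begin{aligned}
E_1&=\mathbb E\int\chi(v/r)\big[Q_r(F;v,u)-\bar Q_r(v,u)\big]d\mu,\\
E_2&=\langle\nabla^2\bar h_r(0),M-I\rangle,\\
E_3&=\mathbb E\int\big[\chi(v/r)\bar Q_r(v,u)-\nabla^2\bar h_r(0)[v,u]\big]d\mu,\\
E_4&=\mathbb E\int(1-\chi(v/r))\,Q_r(F;v,u)\,d\mu.
\end{aligned}$$

**Step 1: decoupling the small jumps.** Let $H=L^2(\gamma)$. Define elements of $H$ by
$$\mathcal E(w)=e^{\langle w,\cdot\rangle-|w|^2/2},\qquad\omega_r(x)=h(a(x+r\,\cdot))-h_r(x).$$
Then $|\omega_r(x)|=\sigma_r(x)$. Shifting the Gaussian measure gives
$$h_r(x+v)-h_r(x)=\langle\omega_r(x),\mathcal E(v/r)\rangle_H.\tag{10}$$
The map $\mathcal E:\mathbb R^d\to H$ is smooth, with
$$\nabla^2\mathcal E(w)[e_1,e_2]=\big(\langle e_1,\cdot-w\rangle\langle e_2,\cdot-w\rangle-\langle e_1,e_2\rangle\big)\mathcal E(w).$$
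For unit vectors $e_1,e_2$ and $|w|\le2$, Hölder's inequality bounds the $H$-norm of this expression by an absolute constant. Therefore
$$\Theta(w)=\chi(w)\big(\nabla\mathcal E(w)-\nabla\mathcal E(0)\big)$$
is $C$-Lipschitz in the norm of operators $\mathbb R^d\to H$, and $\Theta(0)=0$. It follows that $\Psi_r(v,u)=r\,\Theta(v/r)u$ is $C$ times an admissible map, **uniformly in $r$ and $d$**.

Differentiating (10) in $v$ gives $\chi(v/r)Q_r(x;v,u)=r^{-2}\langle\omega_r(x),\Psi_r(v,u)\rangle_H$. By Hölder's inequality and (H2),
$$|E_1|=r^{-2}\big|\mathbb E\langle\omega_r(F),T_{\Psi_r}-\mathbb ET_{\Psi_r}\rangle_H\big|\le Cr^{-2}\|\sigma_r(F)\|_q\,\tau.$$
Differentiating (10) twice shows that, for any matrix $J$,
$$|\langle\nabla^2h_r(x),J\rangle|\le r^{-2}\sigma_r(x)\,\|N^\top JN-\operatorname{tr}J\|_2\le\sqrt2\,r^{-2}\sigma_r(x)|J|.$$
Taking $J=M-I$ bounds $E_2$. Lemma 6(a) now yields
$$\int_0^\infty(|E_1|+|E_2|)\,ra^2\,dr\le C(q+\log\Gamma)(\tau+|M-I|).$$

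**Step 2: the decoupled remainder.** The integrand of $E_3$ equals
$$\chi(v/r)\big(\bar Q_r(v,u)-\nabla^2\bar h_r(0)[v,u]\big)-(1-\chi(v/r))\nabla^2\bar h_r(0)[v,u].$$
By Taylor's formula and Lemma 6(c), its modulus is at most
$$C|v||u|\Big[(b_r/r+a^3)\,|v|\,\mathbf 1_{|v|\le2r}+(b_r+a^2)\mathbf 1_{|v|>r}\Big].$$
Multiply the bracket by $ra^2$ and integrate over $r$. There are three kinds of terms.

* Since $a\le 1$ and $2ra^2\le1$, the terms containing $b_r$ are at most $2b_r(|v|\wedge1)$. Also $\int_0^\infty b_r\,dr=2\delta/\varepsilon=4\Gamma$.
* The term containing $a^3$ is at most $(|v|\wedge2)\,ra^4$, and $\int_0^\infty ra^4\,dr=1/2$.
* The remaining term integrates to $\int_0^{|v|}ra^4\,dr\le|v|\wedge1$.

Hence $\int_0^\infty|E_3|\,ra^2\,dr\le C\Gamma\Lambda$.

**Step 3: the large jumps.** By Tonelli's theorem,
$$\int_0^\infty|E_4|\,ra^2\,dr\le\mathbb E\int|u|\,Y(v)\,d\mu,\qquad Y(v)=\int_0^{|v|}\big(|\nabla h_r(F+v)|+|\nabla h_r(F)|\big)\,r\,dr.$$
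If $|v|>1/\Gamma$, then (8) gives $Y(v)\le2|v|\le2\Gamma(|v|\wedge|v|^2)$. These jumps contribute at most $2\Gamma\Lambda$.

For the other jumps, let $R$ range over $\{2^{-j}/\Gamma:j\ge0\}$. Define
$$\psi_R(t)=\big(\min\{t-R/4,\,2R-t\}\big)_+,\qquad T_R=\int\psi_R(|v|)\,|u|\,d\mu.$$
The function $\psi_R$ is 1-Lipschitz and $\psi_R(t)\le t$. So $(v,u)\mapsto\psi_R(|v|)|u|$ is admissible.

If $R/2<|v|\le R$, then $Y(v)\le2RG_R\le8G_R\psi_R(|v|)$. By (H2) and Lemma 6(b), the jumps with $|v|\le1/\Gamma$ therefore contribute at most
$$8\sum_R\mathbb E[G_RT_R]\le8\sum_R\big(\mathbb EG_R\,\mathbb ET_R+\|G_R\|_q\,\tau\big)\le C\sum_R\big(\Gamma R\,\mathbb ET_R+(\Gamma R)^{1/q}\tau\big).$$
Now $\psi_R(t)\ne0$ forces $t/2<R<4t$, and always $R\le1$. Hence
$$\sum_RR\,\psi_R(t)\le Ct^2\mathbf 1_{t\le2}\le C(t\wedge t^2).$$
Also $\sum_{j\ge0}2^{-j/q}\le Cq$. Thus $\int_0^\infty|E_4|\,ra^2\,dr\le C(\Gamma\Lambda+q\tau)$.

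Steps 1–3 and (9) prove (5), and with it Theorem 4. ∎

## 3. Proof of Theorem 1

We use the following known facts. For real $G_1,G_2\in\operatorname{dom}D$, the covariance identity [LP, Theorem 20.2] reads
$$\operatorname{Cov}(G_1,G_2)=\mathbb E\int D_xG_1\,D_xG_2'\,\mu(dx).\tag{11}$$
By Mehler's formula [LPS, §3], $u_x=-D_x\mathsf L^{-1}F$, where $\mathsf L$ is the Ornstein–Uhlenbeck generator, and
$$D_yu_x=\mathbb E[\xi\,D^2_{x,y}F'\mid\eta],\qquad\mathbb E\int|u|^2d\mu\le\mathbb E|F|^2.\tag{12}$$
The inequality in (12) is immediate from the chaos expansion.

Finally, the $p$-Poincaré inequality [T1, Remark 4.4] states that, for an integrable real Poisson functional $T$ and $p\in[1,2]$,
$$\mathbb E|T-\mathbb ET|^p\le2^{2-p}\int\mathbb E|D_yT|^p\,\mu(dy).\tag{13}$$
This extends to $H$-valued $T$. If $\dim H<\infty$, apply (13) to $\langle w,T\rangle$ and average over a standard Gaussian $w\in H$. This works because the average of $|\langle w,z\rangle|^p$ is $c_p|z|^p$. The general case follows by projection and monotone convergence.

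Identity (11) gives (H1) and $M=\operatorname{Cov}F$. To check (H2), let $\Psi$ be admissible. Then $T_\Psi$ is integrable, since $u,v\in L^2(\mathbb P\otimes\mu)$. By the Mecke formula, an almost sure property of $\eta$ also holds almost surely for $\eta+\delta_y$, for $\mu$-almost every $y$. So we may take differences under the integral. Admissibility and (12) give
$$\begin{aligned}|D_yT_\Psi|&\le\int\Big(|D_yv_x||u_x|+\big(|v_x|+|D_yv_x|\big)|D_yu_x|\Big)\mu(dx)\\
&\le\mathbb E\Big[\int\Big(|D^2_{x,y}F||D_xF'|+|D^2_{x,y}F'|\big(|D_xF|+|D^2_{x,y}F|\big)\Big)\mu(dx)\,\Big|\,\eta\Big].\end{aligned}$$
By Jensen's inequality and exchangeability, the last expression has norm at most $2\tau_p$ in $L^p(\mathbb P\otimes\mu)$. So (13) gives (H2) with $\tau=4\tau_p$. Apply Theorem 4 to the two classes $\mathcal A$. ∎

## 4. Proof of Theorem 2

In this section $C$ depends only on $\alpha,\beta,K$. We keep $\lambda$ explicit for use in §5.

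Let $\eta$ be the jump measure of $L$, with intensity $\mu(ds,dx)=ds\,\nu(dx)$. As in [ALT, §5], $X_t$ is a functional of $\eta$, and adding the point $z=(s,x)$ adds $xg(t-s)$ to $X_t$. Put
$$w_t(z)=1\wedge|xg(t-s)|,\qquad W=\sum_{t=1}^nw_t.$$

**Overlap estimate.** Since $\int(1\wedge bx^2)|x|^{-1-\beta}dx=Cb^{\beta/2}$ for $b\ge0$,
$$\int w_tw_{t+k}\,d\mu\le C\lambda\int|g(s)|^{\beta/2}|g(s+k)|^{\beta/2}ds\le C\lambda(1+|k|)^{-\theta/2}.\tag{14}$$
For $|k|<2K$ the last step is Cauchy–Schwarz. For $|k|\ge2K$, one of $|s|$ and $|s+k|$ is at least $|k|/2$, and $|g|^{\beta/2}$ is integrable by (3). As $\theta>2$, (14) implies
$$\int w_tW\,d\mu\le C\lambda,\qquad\int W^2d\mu\le C\lambda n.\tag{15}$$

**Covariances.** We have $|D_zf(X_t)|\le2\|f\|_{C^2}w_t(z)$. So $f(X_t)\in\operatorname{dom}D$, and (11) and (14) show that $\Sigma$ converges absolutely. Put $F=\Sigma^{-1/2}V_n$. The same estimates for $\Sigma^{-1/2}f$ give
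$$|\operatorname{Cov}F-I|\le C\lambda B^2\sum_{k\in\mathbb Z}\Big(1\wedge\frac{|k|}n\Big)(1+|k|)^{-(\theta\wedge3)/2}\le C\lambda B^2\rho_\theta(n).\tag{16}$$

**The term $\tau_2$.** The mean value theorem and boundedness of $f$ and its derivatives give the deterministic bounds
$$|D_zF|\le\frac{2B}{\sqrt n}W(z),\qquad|D^2_{z,\tilde z}F|\le\frac{4B}{\sqrt n}\sum_{t=1}^nw_t(z)w_t(\tilde z)\le\frac{4B}{\sqrt n}W(z).$$
They also hold for $F'$. By (15), the inner integral in $\tau_2$ is at most $CB^2\lambda n^{-1}W(\tilde z)$. Using (15) again,
$$\tau_2\le CB^2\lambda^{3/2}n^{-1/2}.\tag{17}$$

**The term $\Lambda$.** Put $\ell=1\vee|x|^{1/\alpha}$. Use $w_t\le1$ when $|t-s|<K\ell$, and $w_t\le K\ell^\alpha|t-s|^{-\alpha}$ otherwise. Since $\alpha>1$, this gives
$$W(s,x)\le C\ell,\qquad\int W(s,x)\,ds\le Cn\ell.$$
By (2),
$$\Lambda\le C(B^2+B^3)\,\frac1n\int W^2\Big(1\wedge\frac{\ell}{\sqrt n}\Big)d\mu.$$
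On $\{|x|\le1\}$ use (15). On $\{|x|>1\}$ use $\int W^2ds\le Cn\ell^2$ and substitute $|x|=\ell^\alpha$. We obtain
$$\Lambda\le C\lambda(B^2+B^3)\bigg(\frac1{\sqrt n}+\int_1^\infty\ell^{1-\theta}\Big(1\wedge\frac\ell{\sqrt n}\Big)d\ell\bigg)\le C\lambda(B^2+B^3)\rho_\theta(n).\tag{18}$$

Insert (16)–(18) into Theorem 1 with $p=2$. ∎

## 5. Proof of Theorem 3

We first prove a partial converse to Theorem 1 for increasing functionals.

**Lemma 7.** Let $F\in\operatorname{dom}D$ be real and centred, with $DF\ge0$ and $\mathbb EF^2\le2$. Let $\Delta$ be the smallest of $d_K(F,Z)$, $d_W(F,Z)$ and $d_3(F,Z)$. Then, with an absolute constant $C$,
$$\mathbb E\int\big((D_zF)^2\wedge1\big)D_zF'\,\mu(dz)\le C(\Delta+\tau_2).$$

*Proof.* For every Schwartz function $k$,
$$\sup_y|\mathbb Ek(F+y)-\mathbb Ek(Z+y)|\le C_k\Delta.\tag{19}$$
Let $\phi(y)=e^{-y^2/2}=\int e^{ity}\gamma(dt)$. Since $y\phi(y)$ is odd, (19) gives $|\mathbb EF\phi(F)|\le C\Delta$.

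By (H1), $\mathbb E[Fe^{itF}]=\mathbb E[e^{itF}T_t]$, where $T_t=\int(e^{itv}-1)u\,d\mu$. For $t\neq0$, the map $(v,u)\mapsto(e^{itv}-1)u/t$ is admissible with values in $\mathbb C=\mathbb R^2$. By §3,
$$\big|\mathbb E[Fe^{itF}]-\mathbb Ee^{itF}\,\mathbb ET_t\big|\le4|t|\tau_2.$$
Integrate against $\gamma(dt)$ and put $\bar\phi(y)=\mathbb E\phi(F+y)$. This yields
$$\Big|\mathbb E\int\big(\bar\phi(v)-\bar\phi(0)\big)u\,d\mu\Big|\le C(\Delta+\tau_2).$$

Let $\phi_0(y)=\mathbb E\phi(Z+y)=2^{-1/2}e^{-y^2/4}$. By (19), the derivative of $\bar\phi-\phi_0$ is bounded by $C\Delta$. Since $u,v\ge0$, we have $\mathbb E\int|v||u|\,d\mu=\mathbb EF^2\le2$. So we may replace $\bar\phi$ by $\phi_0$ in the last display at a cost of $C\Delta$. The lemma follows because $u\ge0$ and $\phi_0(0)-\phi_0(v)\ge c(v^2\wedge1)$. ∎

We now prove Theorem 3. The positive constants $c,C$ below do not depend on $n$ or on $\lambda\in(0,1]$.

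**The effect of one jump.** The integral defining $X_t$ exists, because $g^\beta$ and $g(1+|\log g|)$ are integrable on $[0,\infty)$. Condition (3) holds. The characteristic exponent of $X_0$ is proportional to $\lambda$, so its laws for $\lambda\in(0,1]$ are tight. Choose $b$ with $\mathbb P(|X_0|>b)\le1/8$ for all these $\lambda$, and put
$$c_0=\min_{|y|\le b}\big(f(y+1)-f(y)\big)>0.$$

The jumps are positive, $g\ge0$, and $f$ is increasing. Hence $D_zf(X_t)\ge0$ for all $t$.

Take $z=(s,\ell^\alpha)$ with $0\le s\le n/2$ and $4\le\ell\le n/2$. In these coordinates $\mu=\lambda\alpha\,\ell^{-1-\theta}\,ds\,d\ell$. The interval $(s,s+\ell-1]$ contains at least $\ell/2$ integers $t$. All of them lie in $[1,n]$ and satisfy $\ell^\alpha g(t-s)\ge1$.

By Markov's inequality, with probability at least $3/4$, at least half of these integers have $|X_t|\le b$. The same holds for $\eta'$. Therefore
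$$\mathbb P\Big(D_zV_n\wedge D_zV_n'\ge\frac{c_0\ell}{4\sqrt n}\Big)\ge\frac12.\tag{20}$$

**The variance.** Apply (11) and (20), integrating only over $\ell\in[4,5]$. This gives $\operatorname{Var}V_n\ge c\lambda$ for $n\ge10$. By (11) and (15), $\operatorname{Var}V_n\le C\lambda$. Since $\operatorname{Var}V_n\to\Sigma$,
$$c\lambda\le\Sigma\le C\lambda.$$

**Conclusion.** Let $F=\Sigma^{-1/2}V_n$, with $n$ so large that $\mathbb EF^2\le2$ and $\lambda n\ge64$. Then $B^2\le C/\lambda$, so (17) gives $\tau_2\le C\lambda(\lambda n)^{-1/2}$. By (20),
$$\mathbb E\int\big((D_zF)^2\wedge1\big)D_zF'\,\mu(dz)\ge c\lambda n\int_4^{\sqrt{\lambda n}}\Big(\frac\ell{\sqrt{\lambda n}}\Big)^3\ell^{-1-\theta}d\ell\ge c\,\rho_\theta(\lambda n).$$
Lemma 7 now gives
$$\Delta\ge c\,\rho_\theta(\lambda n)-C\lambda(\lambda n)^{-1/2}.$$
If $\theta\le3$, the second term is negligible as $n\to\infty$. If $\theta>3$, it is at most half the first once $\lambda\le c/(2C)$. For fixed $\lambda$, the rate $\rho_\theta(\lambda n)$ is comparable to $\rho_\theta(n)$, and rescaling by $\Sigma^{1/2}$ changes each distance by at most a constant factor. ∎
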